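\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Pillowcase diagrams and solenoids]
{Pillowcase diagrams and Williams solenoid attractors in 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2000]{Primary 57N10, 37C70, 37D45; Secondary 57M12}
\keywords{Heegaard diagram, solenoid attractor, pillowcase, Seifert manifold, figure eight knot}

\begin{abstract}
We give a short proof of the theorems of Wang and Zhang that many genus two 3--manifolds have alternating or weakly alternating Heegaard splittings, and so carry a diffeomorphism whose non-wandering set is a pair of Williams solenoids. Our diagrams are lifted from straight lines on a pillowcase and alternate by construction. No classification of diagrams and no isotopy of three bridge links is needed. The proof also covers all rational surgeries on the figure eight knot.
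\end{abstract}

\maketitle

\section{Introduction}

Smale's solenoid \cite{Sm} is the attractor of a map that winds a solid torus several times inside itself. Williams \cite{Wi} replaced the core circle by a branched 1--manifold, so that the solid torus becomes a handlebody. Such attractors are easy to build locally. Jiang, Ni and Wang \cite{JNW} raised the global problem.

{\bf Question :} Which closed 3--manifolds carry a diffeomorphism $f$ whose non-wandering set $\Omega(f)$ is made of solenoids only?

For Smale solenoids in orientable manifolds their answer is the lens spaces, with $S^1\times S^2$ excluded. For Williams solenoids, Ma and Yu \cite{MY} found a sufficient condition, the existence of an alternating Heegaard splitting of genus two. Wang and Zhang \cite{WZ} weakened this condition and verified it for several infinite families, which include Poincar\'e's homology sphere and many hyperbolic manifolds. Our purpose is to give a simpler proof of their three main theorems.

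Let $F$ be a pair of pants with oriented boundary circles $q_1,q_2,q_3$, and let $\lambda$ be the fibre of $F\times S^1$. We write $S^2(m_1/n_1,m_2/n_2,m_3/n_3)$ for the Dehn filling of $F\times S^1$ along the curves $n_iq_i+m_i\lambda$, allowing $n_i=0$. Put $P(m,n)=S^2(-1/2,1/2,m/n)$, and let $S^3_s(4_1)$ be the $s$--surgery on the figure eight knot. Throughout, $m$ and $n$ are coprime, and $\simeq$ means homeomorphic.

\begin{theorem}\label{A}
Each of the following manifolds has an alternating Heegaard splitting.
\begin{itemize}
\item $P(m,n)$, $0<m<n$.
\item $S^2(-1/2,1/4,m/n)$, $0<m<n/2$.
\item $L(n,m)\,\#\,S^1\times S^2$ and $L(n,m)\,\#\,RP^3$, $0\le m<n$.
\end{itemize}
So do infinitely many hyperbolic 3--manifolds. All of them carry a diffeomorphism $f$ with $\Omega(f)$ the union of two Williams solenoids.
\end{theorem}

\begin{theorem}\label{B}
A closed orientable 3--manifold with a weakly alternating Heegaard splitting carries a diffeomorphism $f$ with $\Omega(f)$ the union of two Williams solenoids, an attractor and a repeller.
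\end{theorem}

\begin{theorem}\label{C}
For all integers $l,r$, each of the following manifolds has a weakly alternating Heegaard splitting, and hence carries such an $f$.
\begin{itemize}
\item $S^3_s(4_1)$, $s\in\mathbb{Q}$.
\item $S^2(-1/2,1/l,m/n)$, $0<m<n$.
\item $S^2(1/l,1/r,1/n)$, $n>0$.
\item $L(n,m)\,\#\,L(l,1)$, $0\le m<n$.
\end{itemize}
\end{theorem}

These are Theorems 1.1--1.3 of \cite{WZ}, except that there $s$ is an integer and the remaining surgeries are left as a question.

Wang and Zhang first classify all alternating and all weakly alternating diagrams. They then divide by the hyperelliptic involution, draw the branch links on a square pillow, and isotope these links family by family. We take the pillow from them, but use it as the starting point. Alternation then just says that the distance to $2\Z$ oscillates along a line. Moreover, one straight segment on the pillow lifts to a meridian which exhibits each manifold as a Dehn filling of a Seifert piece or of a punctured torus bundle. Their classification is neither used nor reproved here.

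Several other ideas are borrowed. Weakly alternating diagrams are obtained from alternating ones by Dehn twists, as in \cite{WZ}. The diffeomorphism $f$ is that of \cite{JNW} and \cite{MY}, in the one band form of \cite{WZ}. The symmetry of its key isotopy was noticed in \cite{JNW}; we turn that symmetry into a proof by comparing two 2--string braids. The descriptions of Seifert pieces and punctured torus bundles by one 2--handle are standard; compare \cite{BCZ} and \cite{BJK}. Beyond elementary topology we quote only two results, both for the hyperbolic examples: Thurston's Dehn surgery theorem and the hyperbolicity of punctured torus bundles.

Section \ref{def} contains the definitions and the proof of Theorem \ref{B}. In Section \ref{diag} we construct the diagrams. In Section \ref{mfd} we identify their manifolds and prove Theorems \ref{A} and \ref{C}.

\section{Definitions and the basic construction}\label{def}

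\subsection{Solenoids and alternating diagrams}

Let $K$ be the handcuffs, the branched 1--manifold made of a bar and two loops, where both ends of each loop are tangent continuations of one end of the bar. An immersed path in $K$ runs in turn through one loop, the bar, the other loop, the bar, and so on. We give each edge length $1$. Thickening $K$ gives a genus two handlebody $N$ with a projection $p\colon N\to K$. Its fibres are disks, which pinch into two over the branch points.

\begin{definition}\label{sol}
Let $f\colon N\to\Int N$ be a smooth embedding that sends fibres into fibres, so that the diameter of $f^i(D)$ tends to $0$ for each fibre $D$. Suppose that the induced map $g\colon K\to K$ is an immersion, and that
\begin{enumerate}
\item $\|Dg^i(v)\|\ge C\mu^i\|v\|$ for all $v$ and $i>0$, with constants $C>0$, $\mu>1$;
\item $\Omega(g)=K$;
\item $g$ maps some neighborhood of each point onto an arc.
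\end{enumerate}
Then $\bigcap_{i>0}f^i(N)$ is a \emph{Williams solenoid}.
\end{definition}

Let $M=N_1\cup_SN_2$ be a genus two Heegaard splitting. A \emph{diagram} for it consists of two transverse triples $\{\alpha_i,\beta_i,\gamma_i\}$, $i=1,2$, of curves in $S$. The curves of the $i$th triple bound disjoint disks in $N_i$, and $\gamma_i$ separates the non-separating curves $\alpha_i$ and $\beta_i$ from each other.

\begin{definition}
A curve of the $i$th triple \emph{alternates} if it meets the other triple, and does so in the cyclic order $\alpha_j,\gamma_j,\beta_j,\gamma_j,\alpha_j,\gamma_j,\beta_j,\gamma_j,\dots$. The diagram is \emph{alternating} if all six curves alternate, and \emph{weakly alternating} if $\gamma_1$ and $\gamma_2$ do. The same words apply to a splitting that has such a diagram.
\end{definition}

\subsection{The diffeomorphism $f$}

Fix a weakly alternating diagram. Identify $N_i$ with $N$, with projection $p_i$, so that $\alpha_i$ and $\beta_i$ bound fibres over the loops and $\gamma_i$ bounds the fibre over the midpoint of the bar. These three curves cut $S$ into two pairs of pants, in which every arc of $\gamma_j$, $j\ne i$, runs from $\gamma_i$ to another boundary circle. So we can also arrange that $p_i$ immerses $\gamma_j$ in $K$. The closed path $p_i(\gamma_j)$ then covers $K$.

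Let $K_i\subset\Int N_i$ be a spine which is a copy of $K$ transverse to the fibres, placed as follows. Its bar lies over the middle third of the bar of $K$. Each of its loops runs along an outer third, around a handle, and back.

Let $\iota_i\colon K\to K_i$ be any parametrization isotopic to the obvious one. Slide the two crotches of $N_i$ along the bar, and then scale down the fibres. This gives a diffeomorphism $c_i$ of $M$ that sends the fibre over each $q\in K$ into the fibre through $\iota_i(q)$. We call $c_i$ a \emph{shrinking}. Its support can be taken as close to $N_i$ as we like, $c_i(N_i)$ as close to $K_i$ as we like, and its derivative along the fibres as small as we like.

\begin{lemma}\label{exchange}
There is a diffeomorphism $\psi$ of $M$, equal to the identity near the loops of $K_1$ and $K_2$, such that $K_2'=\psi(K_2)$ and $K_1'=\psi^{-1}(K_1)$ have the following properties. Each $K_i'$ lies in $\Int N_i$ and is transverse to the fibres, and its bar projects to the middle third of the bar of $K$ with the closed path $p_i(\gamma_j)$ inserted.
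\end{lemma}

\begin{proof}
Join $K_2$ to $K_1$ by an arc that passes through a point of $\gamma_1\cap\gamma_2$ and lies in the two fibres through that point. On a thin neighborhood of the arc choose coordinates $(x,y,z)\in[-2,2]^3$ in which
\begin{align*}
N_2&=\{z\le0\}, & K_2&=\{(x,0,-1)\}, & &\text{the fibres of $N_2$ are $x=$ const},\\
N_1&=\{z\ge0\}, & K_1&=\{(0,y,1)\}, & &\text{the fibres of $N_1$ are $y=$ const}.
\end{align*}
The rotation $\rho(x,y,z)=(y,x,-z)$ of this box exchanges the two rows. The fibre coordinate $y$ extends to a neighborhood of the disk bounded by $\gamma_1$, and likewise $x$ for $\gamma_2$.

To get $K_2'$, replace the segment $|x|\le1$ of $K_2$ by the following arc, where $\eta>0$ is small. Go straight from $(-1,0,-1)$ to $(0,-\frac12,-\eta)$. Then spiral once along $\gamma_1$ just below $S$, starting in the direction of increasing $x$, while $y$ grows from $-\frac12$ to $\frac12$. Finally go straight from $(0,\frac12,-\eta)$ to $(1,0,-1)$. With its corners rounded, $K_2'$ has the stated properties.

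Now contract the spiral through the fibres of $N_1$ to a thin helix around $K_1$, its ends moving vertically, and straighten the two connecting arcs. This is an isotopy in $M-K_1$ from $K_2'$ to a graph $K_2''$ that agrees with $K_2$ outside the box. If the helix is thin enough, $x+y$ increases along $K_2''$ inside the box. Define $K_1'$ and $K_1''$ symmetrically, so that $K_1''=\rho(K_2'')$ in the box.

In the box, $K_1''\cup K_2$ and $K_1\cup K_2''$ are 2--string braids for the height $x+y\in[-1,1]$, with the same endpoints. The map $\rho$ takes one to the other and rotates each level through $\pi$. So in both braids the strings turn about each other through the same total angle, and therefore the braids are isotopic rel endpoints. We obtain ambient isotopies
\[
(K_1',K_2)\to(K_1'',K_2)\to(K_1,K_2'')\to(K_1,K_2'),
\]
all stationary near the loops. Let $\psi$ be the resulting map.
\end{proof}

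\begin{proof}[Proof of Theorem \ref{B}]
By uniqueness of tubular neighborhoods of the bars, we may assume that $\psi$ preserves fibres near $K_2$ and that $\psi^{-1}$ preserves fibres near $K_1$. The two corrections are supported in $\Int N_2$ and $\Int N_1$, so they do not interfere.

Consider the immersions $g_2=p_2\psi\iota_2$ and $g_1=p_1\psi^{-1}\iota_1$ of $K$. They send the branch points into the interior of the bar, which gives (3) of Definition \ref{sol}. They send every edge to a path of length greater than $1$. So we can choose $\iota_i$ with $\|Dg_i\|>1$ everywhere, which gives (1). An immersed path of length $3$ contains the bar, and $g_i$ maps the bar onto $K$. Hence every interval is mapped onto $K$ by all high powers of $g_i$, which gives (2).

Take shrinkings $c_i$ for these $\iota_i$, so thin that $\psi c_2$ maps $N_2$ into $\Int N_2$ and $\psi^{-1}c_1$ maps $N_1$ into $\Int N_1$, both preserving and contracting fibres. Choose the supports so that $c_1$ is the identity on $\psi c_2(N_2)$ and $c_2$ is the identity on $\psi^{-1}c_1(N_1)$. Put $f=c_1^{-1}\psi c_2$. Then
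\[
f|_{N_2}=\psi c_2,\qquad f^{-1}|_{N_1}=\psi^{-1}c_1,
\]
and these maps induce $g_2$ and $g_1$. So $\Lambda_2=\bigcap_{i>0}f^i(N_2)$ and $\Lambda_1=\bigcap_{i>0}f^{-i}(N_1)$ are Williams solenoids.

Since $f(N_2)\subset\Int N_2$, the points of $N_2-\Lambda_2$ wander. A neighborhood of a point of $\Lambda_2$ contains a set $f^i(p_2^{-1}(I))$ with $I$ an interval. This set meets its image under $f^j$ as soon as $g_2^j(I)=K$. Thus $\Omega(f)\cap N_2=\Lambda_2$, and in the same way $\Omega(f)\cap N_1=\Lambda_1$.
\end{proof}

\section{Heegaard diagrams from the pillowcase}\label{diag}

Let $\T=\R^2/(2\Z)^2$. The pillowcase is the sphere $\Sigma=\T/\pm1$, and its four \emph{corners} are the images of $\Z^2$. The lines $y=0$ and $y=1$ give its \emph{bottom} and \emph{top edges}. The rest of $\Sigma$ is the band $0<y<1$, $x\in\R/2\Z$, and the words left and right refer to this band.

Fix coprime $m,n$ with $n>0$, and put $u=ny-mx$. The functions
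\[
h_1=\dist(u,2\Z),\qquad h_2=\dist(x,2\Z)
\]
are well defined on $\Sigma$. The levels $a_i=\{h_i=0\}$ and $b_i=\{h_i=1\}$ are arcs joining the corners in pairs, and every other level is a circle separating $a_i$ from $b_i$. This is clear for $h_2$, and follows for $h_1$ by a change of basis of $\Z^2$.

Choose points $P,Q\in\Sigma$ and numbers $\theta_i$ with
\[
0<h_i(P)<\theta_i<h_i(Q)<1,\qquad i=1,2.
\]
Let $S\to\Sigma$ be the double cover branched over $P$, $Q$ and the corners. It has genus two. By the \emph{lift} of a set we mean its full preimage, so an arc joining two branch points lifts to a non-separating simple closed curve. Let $\alpha_i,\beta_i,\gamma_i$ be the lifts of $a_i$, $b_i$, $\{h_i=\theta_i\}$.

\begin{lemma}\label{alt}
These six curves form an alternating diagram.
\end{lemma}

\begin{proof}
The circle $h_i=\theta_i$ has three branch points on each side. So $\gamma_i$ is connected, and it cuts $S$ into two one-holed tori containing $\alpha_i$ and $\beta_i$. Travelling along a curve of the $i$th triple means travelling along a straight line of $\R^2$ transverse to the levels of $h_j$. On such a line $h_j$ goes back and forth monotonically between $0$ and $1$, and so takes the values $0,\theta_j,1,\theta_j$ cyclically.
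\end{proof}

We now place the two points. Let $k\ge0$ be an integer with $0\le km<n$, and let $\varepsilon>0$ be small. In the coordinates $(x,u)$ put
\[
P=(\varepsilon,\tfrac13),\qquad Q=(k+2\varepsilon,\tfrac23),
\]
and take $\theta_1=\frac12$, $\theta_2=\frac32\varepsilon$. Since $y=(u+mx)/n$, we have
\begin{equation}\label{band}
0<y(P)<y(Q)<1.
\end{equation}

Let $e$ be the segment from the origin to $P$, and $\kappa$ its lift. The half twist about $e$ lifts to a Dehn twist $t$ along $\kappa$. A full twist about $e$, in one of the two directions, pushes $a_2$ to the right over $P$. We let $t^2$ be the lift of this one.

\begin{definition}
$M_k(l;m/n)$ is the manifold with diagram $\{\alpha_1,\beta_1,\gamma_1\}\cup\{t^l(\alpha_2),\beta_2,\gamma_2\}$.

When $k=0$ and $m=-1$, let $e'$ be the segment from $Q$ to the corner $(x,y)=(1,0)$, where $u=1$. Let $t'$ be a Dehn twist along its lift. Replacing also $\beta_2$ by $(t')^r(\beta_2)$ defines $M_0(l,r;-1/n)$.
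\end{definition}

\begin{proposition}\label{weak}
All these manifolds have weakly alternating splittings. The manifolds $M_k(0;m/n)$ and $M_k(2;m/n)$ have alternating splittings.
\end{proposition}

\begin{proof}
For both $i$ we have $h_i<\theta_i$ on $e$ and $h_i>\theta_i$ on $e'$. So the twists are supported away from $\gamma_1\cup\gamma_2$, and these two curves still alternate. The case $l=0$ is Lemma \ref{alt}. Pushing $a_2$ over $P$ is the same as moving $P$ to $(x,u)=(-\varepsilon,\frac13)$, so the case $l=2$ is Lemma \ref{alt} as well.
\end{proof}

Recall that two disjoint curves whose union does not separate $S$ determine a handlebody. Every simple closed curve disjoint from both bounds a disk in it.

\begin{lemma}\label{slide}
If $k\ge2$ is even and $0\le km<n$, then $M_{k-1}(l+2;m/n)\simeq M_k(l;m/n)$.
\end{lemma}

\begin{proof}
Work in the picture for $M_k$. Both $P$ and $Q$ lie just to the right of $a_2$. Join them by the segment $d_0$ running beside $a_2$, and let $\delta_0$ be its lift. Let $a'$ be $a_2$ pushed over $Q$, and $\alpha'$ its lift. Sliding $Q$ back along $u=\frac23$ to $x=k-1+2\varepsilon$ returns $a'$ to $a_2$ and does not disturb $a_1,b_1,b_2,e$. So $M_{k-1}(l+2;m/n)$ is given by the pairs $(\alpha_1,\beta_1)$ and $(t^{l+2}(\alpha'),\beta_2)$.

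Now $t^2(\alpha')$ is the lift of $a_2$ pushed over both $P$ and $Q$, that is, over all of $d_0$. Like $\alpha_2$, it misses $\delta_0\cup\beta_2$. Hence $(t^2(\alpha'),\beta_2)$, $(\delta_0,\beta_2)$ and $(\alpha_2,\beta_2)$ determine the same handlebody. Apply $t^l$.
\end{proof}

\section{Manifolds with pillowcase diagrams}\label{mfd}

Let $M=N_1\cup_SN_2$ be one of the manifolds just defined. Let $d$ be the image in $\Sigma$ of the segment of $\R^2$ from $P$ to $Q$, and let $\delta$ be its lift. Along $d$ the function $h_1$ increases from $\frac13$ to $\frac23$, so $d$ is embedded and misses $a_1\cup b_1$. Thus $\delta$ bounds a disk in $N_1$, which cuts $N_1$ to a solid torus with meridian $\alpha_1$. So $M$ is a Dehn filling of
\[
X=N_2\cup(\text{a 2--handle along }\delta).
\]
The surface $S-\delta$ is the double cover of $\Sigma-d$ branched over the corners, which is $\T$ with two slits. This identifies $\partial X$ with $\T$, and the filling curve $\alpha_1$ has direction $(n,m)$. Let $\varphi$ be the lift of the top edge. It misses $\delta$ by \eqref{band}, and we orient it in the direction $(1,0)$.

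\begin{proposition}\label{seifert}
With a suitable direction of $t'$, we have:

1. $M_0(l;m/n)\simeq S^2(1/l,1/0,m/n)\simeq L(l,1)\,\#\,L(n,m)$.

2. $M_1(l;m/n)\simeq S^2(1/l,-1/2,m/n)$.

3. $M_0(l,r;-1/n)\simeq S^2(1/l,1/r,-1/n)$.
\end{proposition}

\begin{proof}
{\bf The fibration.} The curve $\gamma_2$ cuts $S$ into one-holed tori $T_a\supset\alpha_2$ and $T_b\supset\beta_2$. Accordingly $N_2$ consists of two solid tori $V_a,V_b$ joined by a 1--handle. Since $k\le1$, the arc $d$ crosses $h_2=\theta_2$ once, so $\delta$ meets each of $T_a,T_b$ in one essential arc.

Put $\lambda_a=\alpha_2$. Put $\lambda_b=\beta_2$ if $k=0$, and let $\lambda_b$ be the lift of $b_2$ pushed to the right over $Q$ if $k=1$. These curves lie in $T_a$ and $T_b$ and miss $\delta$. Both are vertical in $\T$, and we orient them in the direction $(0,-1)$.

The 2--handle runs twice over the 1--handle. Together they form a product of an annulus and an interval, which joins an annulus in $\partial V_a$ parallel to $\lambda_a$ to an annulus in $\partial V_b$ parallel to $\lambda_b$. So removing the cores of $V_a$ and $V_b$ from $X$ leaves $F\times S^1$, with fibre $\lambda=\lambda_a=\lambda_b$.

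Write $\varphi=\varphi_a+\varphi_b$ in $H_1(S)=H_1(T_a)\oplus H_1(T_b)$. The classes $\varphi_a,\varphi_b,-\varphi$ lie one in each boundary torus of $F\times S^1$. Each meets the fibre once, and their sum is zero. So they bound a section, and we take them as $q_1,q_2,q_3$.

{\bf The meridians.} The third meridian is $\alpha_1=n\varphi-m\lambda=-(nq_3+m\lambda)$, which gives the invariant $m/n$.

The curve $\kappa\subset T_a$ misses $\varphi$ and crosses $\alpha_2$ once. So $\kappa=\pm\varphi_a$ in homology, and $t^l(\alpha_2)=\alpha_2\pm l\varphi_a$ with a fixed sign. To find the sign, take $l=2$. Draw the pushed arc to the right of $a_2$, meeting it only at its ends. Its lift $t^2(\alpha_2)$ crosses $\alpha_2$ twice, and the two crossings have the same sign because the intersection number is $\pm2$. Going down through the top corner, it crosses $\alpha_2$ from left to right, as $\varphi$ does. Hence the sign is $+$, and the first meridian is $lq_1+\lambda$.

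If $k=0$, the second meridian is $\beta_2=\lambda$. If $k=1$, the computation just made, with $b_2,Q$ in place of $a_2,P$, gives $\lambda_b=\beta_2+2\varphi_b$. So the second meridian is $-2q_2+\lambda$. In case 3 the lift of $e'$ misses $\varphi$ and crosses $\beta_2$ once, so $(t')^r(\beta_2)=rq_2+\lambda$ for one direction of $t'$.

Finally, filling one torus of $F\times S^1$ along the fibre gives the connected sum of two solid tori with meridians $\lambda$. This yields the connected sum in case 1.
\end{proof}

Let $B(s,p,q)$ denote surgery on the Borromean rings with coefficients $s,p,q$.

\begin{proposition}\label{borr}
$M_3(l;m/n)\simeq B\bigl(\pm\frac{n-4m}{m},\pm(l-2),\pm1\bigr)$, where the signs do not depend on $l,m,n$.
\end{proposition}

\begin{proof}
Move $P$ across $a_2$ to $x=-\varepsilon$. In the new picture $N_2$ has meridians $t^{l-2}(\alpha_2)$ and $\beta_2$. Slide $Q$ horizontally on to $x=4-\varepsilon$, dragging $d$, $a_1$ and $b_1$ along, and adjust heights so that $P$ and $Q$ are symmetric about the circle $y=\frac12$. None of this changes classes in $\T$.

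Let $\omega$ be the lift of that circle, and $\delta_0$ the lift of the vertical segment $d_0$ from $P$ to $Q$. Twisting twice along the circle takes $d_0$ to $d$, and takes $b_2$ to an arc of slope $1/4$. This double twist lifts to a single Dehn twist $t_\omega$. Thus
\begin{equation}\label{twist}
t_\omega(\delta_0)=\delta,\qquad\text{and in $\T$}\quad t_\omega(\varphi)=(1,0),\quad t_\omega(\beta_2)=\pm(4,1).
\end{equation}

Let $W$ be the handlebody determined by $(\alpha_2,\beta_2)$, or equally by $(\delta_0,\beta_2)$. Reflection in $y=\frac12$ shows that $S$ is the double along $\omega$ of a one-holed torus $T$, and that $\beta_2$ and $\delta_0$ are doubles of arcs. So $W=T\times[0,1]$, where $T$ is a disk with two bands having these arcs as cocores. The curve $\varphi$ crosses $\beta_2$ once and misses $\delta_0$, while $\kappa$ crosses $\delta_0$ once and misses $\beta_2$. So $\varphi$ and $\kappa$ are the cores of the bands, drawn on opposite faces of $W$.

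Embed $W$ in $S^3$ as a thickened standard torus with a hole, so that $\varphi$ and $\kappa$ bound disks in the complement. The complement is then a boundary sum of two solid tori, with meridians $\varphi,\kappa$ and longitudes $\beta_2,\delta_0$. Their cores $U,U'$ are small loops around the two bands. Together with $\omega=\partial T$, they form the usual picture of the Borromean rings.

Remove a neighborhood of $U$ and do $0$--surgery on $U'$. The result is $W$ with a 2--handle along $\delta_0$, and $\varphi,\beta_2$ are the meridian and longitude of $U$. To get $X$ we reglue along $S$, by $t^{l-2}$ on the side of $W$ and by $t_\omega$ on the other side. This amounts to $\pm1/(l-2)$--surgery on $\kappa$ and $\pm1$--surgery on $\omega$. The curve $\kappa$ bounds a disk that meets $U'$ once and misses $U\cup\omega$. Twisting along this disk removes $\kappa$ and changes the coefficient of $U'$ to $\pm(l-2)$; see \cite[Chapter 9]{Ro}.

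By \eqref{twist}, the meridian and longitude of $U$ are now $(1,0)$ and $\pm(4,1)$. The filling curve is $(n,m)=(n-4m)(1,0)+m(4,1)$.
\end{proof}

The same picture shows two standard facts. The rings are symmetric, so let $\omega$ be the first ring and put integers $p,q$ on $U,U'$.

(a) If $pq=-1$, blowing down $U$ and $U'$ puts opposite full twists in the two bands, and $\omega$ becomes the figure eight knot. All linking numbers vanish, so $B(s,p,q)\simeq S^3_s(4_1)$.

(b) If $p=q=0$, the surgery gives the double of $W$, in which the exterior of $\omega$ is $T\times S^1$. Changing the coefficients inserts Dehn twists along $\varphi$ and $\kappa$. So in general the exterior of $\omega$ is a $T$--bundle whose monodromy has the trace of
$\bigl(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\bigr)\bigl(\begin{smallmatrix}1&0\\-q&1\end{smallmatrix}\bigr)$, namely $2-pq$.

\begin{proof}[Proof of Theorem \ref{A}]
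Proposition \ref{seifert} and Lemma \ref{slide} give
\begin{align*}
P(m,n)&\simeq M_1(2;m/n),\\
S^2(-1/2,1/4,m/n)&\simeq M_1(4;m/n)\simeq M_2(2;m/n),\\
L(n,m)\,\#\,S^1\times S^2&\simeq M_0(0;m/n),\\
L(n,m)\,\#\,RP^3&\simeq M_0(2;m/n)
\end{align*}
in the stated ranges. These have alternating splittings by Proposition \ref{weak}.

For $n\ge5$, so do $M_3(0;1/n)$ and $M_3(4;1/n)\simeq M_4(2;1/n)$. By Proposition \ref{borr}, one of these two families is $B(\pm(n-4),p,q)$ with fixed $p,q$ and $pq=-2$. By (b), its members are distinct Dehn fillings of one punctured torus bundle of trace $4$. A punctured torus bundle whose monodromy has distinct real eigenvalues is hyperbolic of finite volume \cite[Theorem 1.1]{Gu}. All but finitely many fillings of a one-cusped finite volume hyperbolic manifold are hyperbolic \cite[Theorem 5.8.2]{Th}. Our fillings are pairwise non-homeomorphic, since $H_1$ has order $2(n-4)$.

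In all cases Theorem \ref{B} provides $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{weak} and Theorem \ref{B}, it is enough to find each manifold in our families. Proposition \ref{seifert} gives the last three classes; for the third, note that $S^2(1/l,1/r,1/n)\simeq S^2(-1/l,-1/r,-1/n)$.

The figure eight knot is amphichiral, so $S^3_s(4_1)\simeq S^3_{-s}(4_1)$ and we may assume $s\ge0$. Write $s+4=n/m$ with $m>0$, so that $3m<n$. For one of $l=1,3$, the last two coefficients in Proposition \ref{borr} have product $-1$. For that $l$, (a) gives $M_3(l;m/n)\simeq S^3_{\pm s}(4_1)$.
\end{proof}

\begin{remark}
The restrictions $m<n$ and $m<n/2$ in Theorem \ref{A} have a common source. They are the cases $k=1,2$ of the inequality $km<n$, which keeps the segment $d$ below the top edge. We do not address the question, asked in \cite{WZ}, of the Prism manifolds $P(m,n)$ with $m>n$.
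\end{remark}

\end{document}
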